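# A direct proof of the nested Orlicz-norm contraction bound for Markov kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito and Mondelli bound the action of a Markov kernel, and of its dual, on centred functions by nested Orlicz norms of the transition densities. Their proof, like the classical one for Hille–Tamarkin operators, quotes Hölder's inequality for Orlicz spaces. We prove the theorem from the definitions, with one chain of inequalities that covers both the Luxemburg and the Amemiya norm. The chain uses the definition of the Young conjugate and the fact that $a\le 1$ implies $a+b\le 1+b$. We also show that, in a larger family of norms, the corresponding scalar inequality is necessary and sufficient for the theorem.

## 1. The theorem

A *Young function* is a convex nondecreasing function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$ and $\varphi(u)\to\infty$ as $u\to\infty$. Its conjugate, which may take the value $\infty$, is
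$$\varphi^*(v)=\sup_{u\ge0}\{uv-\varphi(u)\}.$$

Let $\theta$ be a Young function or the conjugate of one, with $\theta(\infty)=\infty$. The Luxemburg and Amemiya norms with respect to a probability measure $m$ are
$$
\|u\|_{\theta,L;m}=\inf\Big\{s>0:\int\theta(|u|/s)\,dm\le1\Big\},
\qquad
\|u\|_{\theta,A;m}=\inf_{s>0}\,s\Big(1+\int\theta(|u|/s)\,dm\Big).
$$
The Orlicz space $L_\theta(m)$ is the space on which they are finite, and $L^0_\theta(m)$ is its subspace of functions with mean zero. Put $L^*=A$ and $A^*=L$.

Let $\mu$ be a probability measure, $K$ a Markov kernel, and $\nu=\mu K$. The dual kernel $K^*$ satisfies
$$\int (Kf)\,h\,d\mu=\int f\,(K^*h)\,d\nu$$
for bounded measurable $f,h$. Taking $f=1$ shows that $\nu K^*=\mu$.

**Theorem 1** (Esposito–Mondelli [1, Theorem 3.1]). *Let $\varphi,\psi$ be Young functions and $N\in\{A,L\}$. Assume that jointly measurable densities*
$$g_x=\frac{dK(\cdot|x)}{d\nu},\qquad g_y^*=\frac{dK^*(\cdot|y)}{d\mu}$$
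*exist for $\mu$-a.e. $x$ and $\nu$-a.e. $y$. Set*
$$G(x)=\|g_x-1\|_{\varphi^*,N^*;\nu},\qquad H(y)=\|g^*_y-1\|_{\varphi^*,N^*;\mu}.$$
*Then, for all $f\in L^0_\varphi(\nu)$ and $h\in L^0_\varphi(\mu)$,*
$$\|Kf\|_{\psi,N;\mu}\le\|f\|_{\varphi,N;\nu}\,\|G\|_{\psi,N;\mu},\tag{1}$$
$$\|K^*h\|_{\psi,N;\nu}\le\|h\|_{\varphi,N;\mu}\,\|H\|_{\psi,N;\nu}.\tag{2}$$

If the norm of $G$ is infinite, (1) is trivial: either the right side is infinite, or $f=0$ a.e. and the left side vanishes. The same holds for (2). We therefore take the relevant norm to be finite.

## 2. Previous work and what is new

**The known proof.** Theorem 1 is the main result of [1]. It is the classical bound for integral operators of finite double norm, or Hille–Tamarkin operators, applied to the centred kernel $g_x(y)-1$. See Zaanen [2] for Orlicz spaces and Luxemburg–Zaanen [3] for Banach function spaces.

The simplest proof I know of is the one in [1, Appendix B.1]. It centres the kernel, applies the generalised Hölder inequality
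$$\int|uv|\,dm\le\|u\|_{\theta,L;m}\,\|v\|_{\theta^*,A;m},\tag{H}$$
and then uses monotonicity and homogeneity of the outer norm. Inequality (H) is quoted from [4, Appendix A]. That citation carries the analytic content of the theorem, as Proposition 3 below makes precise.

**Borrowed ideas.** The centring is taken from [1], and integrating Young's inequality is classical. Writing both norms as infima of the same form is also known; see Hudzik–Maligranda [5] and Cui–Hudzik–Ma [6]. Inequality (5) below is an instance of the conjugacy of "outer functions" in Wisła [7]. No result from these papers is used in our proofs.

**What is new.**

1. We give a proof of Theorem 1 at full strength that quotes no inequality or property of Orlicz norms. It treats both values of $N$ in one computation, and it uses no convexity, biconjugate or convergence theorem.
2. We characterise the pairs of inner norms, within a natural family, for which the theorem holds (Theorem 2). The noiseless binary channel alone decides this.

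The known proof is already short, and Young's inequality remains the underlying mechanism. The simplification consists in removing the auxiliary steps listed in Section 4.

## 3. Proof of Theorem 1

Put $w_A(a)=1+a$. Put $w_L(a)=1$ for $a\le1$ and $w_L(a)=\infty$ for $a>1$. The definitions of the two norms then read
$$\|u\|_{\theta,N;m}=\inf_{s>0}\ s\,w_N\Big(\int\theta(|u|/s)\,dm\Big).\tag{3}$$
We need two scalar inequalities:
$$uv\le\varphi(u)+\varphi^*(v)\qquad(0\le u,v<\infty),\tag{4}$$
$$a+b\le w_N(a)\,w_{N^*}(b)\qquad(0\le a,b\le\infty).\tag{5}$$
The first holds by the definition of $\varphi^*$. In the second we may take $N=L$ by symmetry. Its right side is then $\infty$ if $a>1$, and $1+b$ if $a\le1$.

**Proof.** For $s,t>0$ write
$$a=\int\varphi(|f|/s)\,d\nu,\qquad b=\int\varphi^*(|g_x-1|/t)\,d\nu .$$
Fix any $s$ for which the positive number $c=s\,w_N(a)$ is finite. Use in turn $\int f\,d\nu=0$, inequality (4) under the integral sign, and (5). For $\mu$-a.e. $x$ and every $t>0$, this gives
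$$
|Kf(x)|=\Big|\int f\,(g_x-1)\,d\nu\Big|\ \le\ st\,(a+b)\ \le\ c\cdot t\,w_{N^*}(b).
\tag{6}
$$
Taking the infimum over $t$ yields $|Kf|\le cG$ a.e. Hence, for every $r>0$, the scale $cr$ in (3) gives
$$\|Kf\|_{\psi,N;\mu}\le c\cdot r\,w_N\Big(\int\psi(G/r)\,d\mu\Big),$$
because $\psi$ and $w_N$ are nondecreasing. Taking the infima over $r$ and $s$ proves (1). Since $\nu K^*=\mu$, inequality (2) is (1) for the pair $(\nu,K^*)$. ∎

**Remark on the statement.** Theorem 1 presupposes that $Kf$ is defined a.e. and that $G$ is measurable. Both are automatic. First, $\int K|f|\,d\mu=\int|f|\,d\nu<\infty$. Second, increasing the scale in (3) from $s$ to $s'$ multiplies the expression by at most $s'/s$, so rational scales suffice. By Tonelli's theorem, $G$ is then a countable infimum of measurable functions. The same applies to $K^*h$ and $H$.

## 4. What has been removed

A fair comparison must include the proof of (H) on the other side. Written out with the usual proof of (H), the known argument contains the following steps.

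- **Normalisation.** One divides $u$ by its Luxemburg norm, after treating separately the cases where this norm is zero or infinite. Section 3 divides only by scales in $(0,\infty)$, so points where $G(x)$ is $0$ or $\infty$ need no separate argument.

- **The unit-ball property.** One shows that $\int\theta(|u|/\|u\|_{\theta,L;m})\,dm\le1$, using left continuity of $\theta$ and monotone convergence. Section 3 never needs an infimum to be attained.

- **Biconjugation.** Inequality (H) places the Luxemburg norm on $\theta$ and the Amemiya norm on $\theta^*$. For $N=A$, one must apply it to the possibly infinite-valued function $\theta=\varphi^*$ and then compare $\varphi^{**}$ with $\varphi$. Inequality (5) is symmetric, so this step disappears.

The choice of $w_L$ matters here. The customary unified formula [5, 6] uses $\max(1,a)$, and identifying the resulting norm with the Luxemburg norm takes a convexity argument. With the weight that jumps to $\infty$, formula (3) is the definition itself.

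## 5. Two converses

This section is not needed for Theorem 1. It shows that the scalar step (5) cannot be weakened, and that Theorem 1 contains (H).

Call $w:[0,\infty]\to[1,\infty]$ a *weight* if it is nondecreasing and continuous at $0$. Define $\|u\|_{\theta,w;m}$ by (3), with $w$ in place of $w_N$.

**Theorem 2.** *For weights $w,w'$, the following are equivalent.*

*(i) $a+b\le w(a)\,w'(b)$ for all $a,b\in[0,\infty]$.*

*(ii) For all $\mu,K,\varphi,\psi$ as in Theorem 1, every $M\in\{A,L\}$, every measurable real function $\gamma$, and every $f$ with $\nu$-mean zero,*
$$
\|Kf\|_{\psi,M;\mu}\le\|f\|_{\varphi,w;\nu}\,
\Big\|\,x\mapsto\|g_x-\gamma(x)\|_{\varphi^*,w';\nu}\Big\|_{\psi,M;\mu}
\tag{7}
$$
*whenever both factors on the right are finite.*

*(iii) Statement (ii) holds for all $\varphi(u)=au^p$ with $a>0$ and $p>1$, in the following special case: $\mu$ is uniform on $\{-1,1\}$, $K$ is the identity kernel, $f(y)=y$, $\gamma=1$, $\psi(u)=u$ and $M=L$.*

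**Proof.** (i)⇒(ii). Since $f$ has mean zero, $Kf(x)=\int f\,(g_x-\gamma(x))\,d\nu$. Repeat the proof in Section 3 with $g_x-\gamma(x)$ in place of $g_x-1$. Use $w,w'$ in (6) and $w_M$ in the last display.

(ii)⇒(iii) is immediate.

(iii)⇒(i). Let $0<a,b<\infty$. We may assume that $w(a)$ and $w'(b)$ are finite. Take $\varphi(u)=au^{1+b/a}$. Then $\varphi(1)=a$ and $\varphi'(1)=a+b$. The supremum defining $\varphi^*(a+b)$ is therefore attained at $u=1$, and $\varphi^*(a+b)=b$.

In the setting of (iii), we have $|f|=|Kf|=|g_x-1|=1$ everywhere, and the outer norm is the $L^1(\mu)$ norm. The scales $1$ and $1/(a+b)$ give
$$\|f\|_{\varphi,w;\nu}\le w(a),\qquad \|g_x-1\|_{\varphi^*,w';\nu}\le\frac{w'(b)}{a+b}.$$
Thus (7) yields $1\le w(a)w'(b)/(a+b)$. The cases where $a$ or $b$ is $0$ follow by continuity at $0$. The cases where $a$ or $b$ is $\infty$ then follow by monotonicity. ∎

In particular, the inner and outer norms in Theorem 1 need not be of the same type. The theorem also extends to the $p$-Amemiya norms, since the weights $(1+a^p)^{1/p}$ and $(1+b^q)^{1/q}$ satisfy (i) for conjugate exponents $1<p,q<\infty$. The freedom to choose $\gamma$ was noted in [1, Section 3.1] for $L^p$ norms.

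**Proposition 3.** *Theorem 1 implies that, on every probability space $(Z,P)$,*
$$\int|uv|\,dP\le\|u\|_{\varphi,N;P}\,\|v\|_{\varphi^*,N^*;P}$$
*whenever both norms are finite.*

**Proof.** By truncation, monotone convergence and scaling, we may assume that $u\ge0$ is bounded and that $0\le v\le1$. Let $\mu$ be the product of $P$ with the uniform measure on $\{-1,1\}$. Let $K$ have densities
$$g_{(z,\varepsilon)}(z',\varepsilon')=1+\varepsilon\varepsilon'v(z')$$
with respect to $\mu$. Averaging over $\varepsilon'$ shows that $K$ is a Markov kernel, and averaging over $\varepsilon$ shows that $\mu K=\mu$. The transposed density defines $K^*$.

The function $f(z,\varepsilon)=\varepsilon u(z)$ has mean zero and the same norm as $u$. Both $|Kf|$ and $G$ are constant:
$$|Kf|=\int uv\,dP,\qquad G=\|v\|_{\varphi^*,N^*;P}.$$
Now apply (1) with $\psi(r)=r$, for which both outer norms equal the $L^1(\mu)$ norm. ∎

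So every proof of Theorem 1 must either quote the Orlicz–Hölder inequality or, in effect, prove it. In Section 3, that work is done by the single line (6).
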